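\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\vTev}{\mathsf{vTev}}
\newcommand{\Coeff}{\mathrm{Coeff}}
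\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\pt}{\mathsf{pt}}

\begin{document}

\title[Geometric curve counts on arbitrary blow-ups]{A Vafa--Intriligator formula for geometric curve counts on arbitrary blow-ups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective variety with a birational morphism to $\P^r$. We show that the actual numbers of maps from a fixed pointed curve to $X$ through general points are given, in all genera and in an explicit range of degrees, by a Vafa--Intriligator formula built from two power series. No positivity is assumed, and the formula holds also when Gromov--Witten invariants are not enumerative. As a consequence, genus $0$ determines every genus. If $X$ has no odd cohomology, genus $0$ also decides whether the virtual counts are enumerative in large degree. We evaluate the formula for the blow-ups of $\P^r$ at up to $r+1$ general points and at any number of collinear points.
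\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Geometric and virtual counts with fixed domain}

Let $X$ be a smooth complex projective variety of dimension $r$, and let $\beta\in H_2(X,\Z)$. Let $g,n$ satisfy $2g-2+n>0$ and
\begin{equation}\label{dim}
-K_X\cdot\beta=r(n+g-1).
\end{equation}
Take a general curve $(C,p_1,\ldots,p_n)$ of genus $g$ and general points $x_1,\ldots,x_n\in X$. The \textbf{geometric Tevelev degree} $\Tev^X_{g,n,\beta}$ is the number of maps $f:C\to X$ of class $\beta$ with $f(p_i)=x_i$ for all $i$. It is defined when these maps form a finite reduced scheme \cite{LP}. The \textbf{virtual Tevelev degree} $\vTev^X_{g,n,\beta}$ is the degree of
$$\tau:\oM_{g,n}(X,\beta)\to\oM_{g,n}\times X^n$$
with respect to the virtual class \cite{BP}.

The virtual degrees have a simple structure. Let $\pt$ be the point class, and let $\mathsf e$ be the quantum Euler class, that is, the image of the class of the diagonal under the quantum product $\star$.

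\begin{theorem}[{\cite[Theorem 1.3]{BP}}]\label{BP}
The number $\vTev^X_{g,n,\beta}$ is the coefficient of $q^\beta$ in $\int_X\pt^{\star n}\star\mathsf e^{\star g}$.
\end{theorem}

If the quantum cohomology is semisimple, the integral is a finite sum of terms $P^n\Delta^{g-1}$, where $P$ and $\Delta$ are eigenvalues of $\pt$ and $\mathsf e$. This is the shape of the Vafa--Intriligator formula \cite{BDW,ST,MO}.

The geometric degrees are not deformation invariant, and they satisfy no evident gluing rule. Most computations either show that they equal the virtual degrees or use a compactification designed for one particular target.

\begin{question}\label{q}
Do geometric Tevelev degrees have a structure of their own when they differ from the virtual ones?
\end{question}

\subsection{Projective space and its blow-ups}

For $\P^r$, both degrees equal $(r+1)^g$ when the degree of the map is large \cite{BDW,BP,FL}. The geometric degrees in low degree are found in \cite{CPS,FL,Lian}.

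Cela and Lian \cite{CL} began the study of blow-ups. They proved asymptotic enumerativity for del Pezzo surfaces, for $\P^r$ blown up at one point, and for $\P^3$ blown up at up to four general points. They also showed that stable maps with singular domain persist in the general fiber of $\tau$ once two points of $\P^r$ are blown up and $r\geq4$, or once three collinear points are blown up. Thus Question \ref{q} already arises for very simple blow-ups.

For the blow-up at $\ell\le r+1$ general points, which is toric, they expressed the geometric degrees in large degree as integrals over products of Jacobians and symmetric products. They obtained closed formulas when $g=0$ or $\ell=1$, and a multiple sum when $r=\ell=2$. Later work treats blow-ups along one linear space \cite{CL2,CL3} and logarithmic counts on certain toric varieties \cite{CIL,LS}. All of these geometric calculations use toric coordinates on the target.

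\subsection{New results}

We answer Question \ref{q}, in large degree, for every blow-up of projective space.

\subsubsection{The geometric Vafa--Intriligator formula}

Let $\pi:X\to\P^r$ be \emph{any} birational morphism from a smooth projective variety, other than an isomorphism. Examples include the blow-up at any set of points, iterated blow-ups along arbitrary smooth centers, the spaces $\oM_{0,r+3}$, and the varieties of complete quadrics.

Let $\H$ be the pullback of a hyperplane, let $\E_1,\ldots,\E_\ell$ be the exceptional prime divisors, and write
$$K_X=-(r+1)\H+a_1\E_1+\cdots+a_\ell\E_\ell,\qquad a_j\ge1.$$
A class $\beta$ is determined by $d=\H\cdot\beta$ and $k=(k_1,\ldots,k_\ell)$, where $k_j=\E_j\cdot\beta$. We use the notation $|k|=\sum k_j$, $a\cdot k=\sum a_jk_j$, $k!=\prod k_j!$ and $q^k=\prod q_j^{k_j}$. Condition \eqref{dim}, which we always assume, becomes
\begin{equation}\label{dim2}
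(r+1)d-a\cdot k=r(n+g-1).
\end{equation}
If some $k_j$ is negative, then $\Tev^X_{g,n,\beta}=0$ for $n\ge1$. Otherwise, we work in the range
\begin{equation}\label{range}
d\ \ge\ 2rg+\big(5\max_j a_j+r+4\big)|k|.
\end{equation}

\begin{theorem}\label{main}
There are unique power series $P,\Delta\in\Q[[q_1,\ldots,q_\ell]]$, depending only on $\pi$, with $P(0)=1$ and $\Delta(0)=r+1$, such that
$$\Tev^X_{g,n,\beta}=(r+1)\cdot\Coeff\big(P^n\Delta^{g-1};\,q^k\big)$$
whenever $k\in\Z_{\ge0}^\ell$ and \eqref{range} holds.

Moreover, in this range the same number counts the maps through general points $x_i$ from \emph{every} smooth curve of genus $g$ with $n$ distinct marked points, and the scheme of these maps is reduced.
\end{theorem}

Each coefficient of $P$ and $\Delta$ is given by a finite calculation that does not involve the curve (Remark \ref{compute}).

\begin{corollary}\label{cor}
In the range \eqref{range}, the following hold.
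\begin{enumerate}
\item The geometric Tevelev degrees of $X$ in all genera are determined by those in genus $0$.
\item For fixed $k$, the quotient $\Tev^X_{g,n,\beta}/(r+1)^g$ is a polynomial in $n$ and $g$ of total degree at most $|k|$.
\end{enumerate}
\end{corollary}

\subsubsection{Enumerativity}

We say that $X$ is \textbf{eventually enumerative in genus $g$} if, for each fixed $k\in\Z^\ell$, we have $\vTev^X_{g,n,\beta}=\Tev^X_{g,n,\beta}$ for all sufficiently large $n$. This is a numerical condition. It does not ask that the boundary of the space of stable maps miss the general fiber of $\tau$.

\begin{theorem}\label{enum}
Suppose that $X$ has no odd rational cohomology, as is the case for any blow-up of $\P^r$ at points. If $X$ is eventually enumerative in genus $0$, then it is eventually enumerative in every genus.
\end{theorem}

\subsubsection{Explicit formulas}

By Corollary \ref{cor}, any genus $0$ calculation extends to all genera. Our first application evaluates the integrals of \cite{CL} in the range \eqref{range}.

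\begin{theorem}\label{toric}
Let $X$ be the blow-up of $\P^r$ at $\ell\le r+1$ linearly general points, and set $k_j=0$ for $\ell<j\le r+1$. In the range \eqref{range}, $\Tev^X_{g,n,\beta}$ is the coefficient of $\eta^k$ in
$$
\Big(\prod_{j}(1+\eta_j)-\prod_{j}\eta_j\Big)^n\cdot\prod_{j}(1+\eta_j)^{|k|-k_j-d-1}\cdot\Big(\sum_{i}\prod_{j\ne i}(1+2\eta_j)\Big)^g,
$$
where $i$ and $j$ run from $1$ to $r+1$.
\end{theorem}

In the second application the number of points is arbitrary. For $\ell\ge3$ the target is not toric.

\begin{theorem}\label{collinear}
Let $X$ be the blow-up of $\P^r$ at $\ell$ distinct collinear points. Put $s_1=\sum_j\eta_j$ and $s_2=\sum_j\eta_j^2$. In the range \eqref{range}, $\Tev^X_{g,n,\beta}$ is the coefficient of $\eta^k$ in
$$
(1-s_1)^{(r-1)(|k|-d-1)+(r-2)(n+g)}\cdot\prod_{j=1}^\ell(1-\eta_j)^{k_j+n-d-1}\cdot\big(r+1-2s_1+(r-1)(s_1^2-2s_2)\big)^g.
$$
\end{theorem}

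For example, take $r=2$, $g=0$ and $k=(1,1,1)$, so that $d=2\nu+1$ with $\nu=n-d$. For three general points the count is $\nu^3+3\nu^2$. This is also the virtual count for both configurations, by \cite{CL} and deformation invariance. For three collinear points the count is $\nu^3+3\nu^2-2\nu$. So the series $P$ and $\Delta$ are in general not eigenvalues in the quantum cohomology of $X$.

\subsubsection{Method and scope}

We do not compactify the space of maps to $X$. Instead, we view an intersection point with $\E_j$ as a condition on a jet of the map to $\P^r$, imposed at a moving point of $C$. When such points collide, the limiting conditions can be very complicated, and we do not describe them. We show only that their cohomology class is a sum of universal contributions, one for each cluster of points. The sum over clusters exponentiates, and the resulting integral over the Jacobian can be evaluated.

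The principle that collisions contribute universally comes from the theory of multisingularities and nodal curves \cite{Got,Kaz,Ren}. The projective bundle over the Jacobian on which we integrate is the one used in \cite{BDW,FL}.

Some lower bound on $d$ is necessary. For the blow-up of $\P^3$ at one point, with $g=0$ and $n=d=k=3$, the formula gives $-1$. The constant in \eqref{range} is not optimal, and we do not determine the counts outside this range. In particular, our results do not settle the cases of strong asymptotic enumerativity left open in \cite{CL}.

\section{Generic points and jets}

\subsection{Maps through generic points}

Let $F\subset\C$ be a countable algebraically closed field. A complex point of a variety over $F$ is \textbf{generic} if it lies in no proper closed subvariety defined over $F$. The next lemma is a variant of the transversality statement of \cite{LP}.

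\begin{lemma}\label{free}
Let $Y$ be a smooth projective variety of dimension $r$, and let $(C,p_1,\ldots,p_s)$ be a smooth pointed curve of genus $g$, both defined over $F$. Let $(x_1,\ldots,x_s)\in Y^s$ be generic, and let $f:C\to Y$ satisfy $f(p_i)=x_i$ for all $i$.
\begin{enumerate}
\item If $s\ge g+1$, then $H^1(C,f^*T_Y)=0$ and $\deg f^*T_Y\ge r(s+g-1)$.
\item If $s\ge g+2$, then $H^1(C,f^*T_Y(-2z))=0$ for all $z\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $[f]$ is generic in a subvariety of $\Mor(C,Y)$ that is defined over $F$ and dominates $Y^s$. By generic smoothness, $H^0(f^*T_Y)\to\bigoplus_iT_{x_i}Y$ is surjective.

Let $A$ be a divisor with $H^1(f^*T_Y(-A))\neq0$. By Serre duality, $f^*T_Y$ surjects onto a line bundle $N\subset K_C(A)$. The sections of $N$ then take arbitrary values at the $p_i$, so $s\le h^0(K_C(A))$. The right side is $g$ for $A=0$ and $g+1$ for $A=2z$. This proves both vanishing statements. The inequality follows from $h^0(f^*T_Y)\ge rs$ and Riemann--Roch.
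\end{proof}

\subsection{Exceptional divisors as jet conditions}

Fix $m=2\max_ja_j+2$. By a \emph{jet} we mean a map from $\mathrm{Spec}\,\C[x]/(x^m)$. Let $U_j$ be the set of jets on $X$ that meet $\E_j$ to order exactly $1$ and meet no other exceptional divisor. It is irreducible of codimension $1$ in the space of jets on $X$.

\begin{lemma}\label{jets}
The image $\pi(U_j)$ is irreducible of codimension $a_j+1$ in the space of jets on $\P^r$. Every jet on $X$ whose image lies in $\pi(U_j)$ belongs to $U_j$.
\end{lemma}

\begin{proof}
The Jacobian of $\pi$ has order $a_j$ along each jet in $U_j$, and $m-1\ge2a_j$. In this situation the change of variables lemma (\cite[Lemma 3.4]{DL}, \cite[Theorem 6.2]{EM}) says that the jets on $X$ with the same image as a given one form an affine space of dimension $a_j$, and that they all agree modulo $x^{m-a_j}$. Since $m-a_j\ge2$, both claims follow.
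\end{proof}

\begin{definition}
A \textbf{local condition} is an irreducible closed subvariety $W\subset(\C[x]/(x^m))^{r+1}$ that is invariant under automorphisms of $\C[x]/(x^m)$ and under multiplication by units.
\end{definition}

We use local conditions of two kinds.
\begin{itemize}
\item Let $W_j$ be the closure of the set of tuples $f$ with $f(0)\ne0$ whose associated jet on $\P^r$ lies in $\pi(U_j)$. It has codimension $a_j+1$.
\item For a point $\mathsf x\in\P^r$, let $W_{\mathsf x}$ be the set of tuples $f$ such that $f(0)$ lies on the line in $\C^{r+1}$ given by $\mathsf x$. It has codimension $r$.
\end{itemize}

\section{Collisions of local conditions}

\subsection{The stack of clusters}\label{stack}

For a non-empty finite set $S$, let $\cB_S$ be the following stack. An object over a scheme $T$ consists of a finite flat scheme $D\to T$, sections $z_s:T\to D$ for $s\in S$, and a line bundle $L$ on $D$. We require that, locally on $T$,
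$$D\cong\mathrm{Spec}\ \cO_T[x]\Big/\prod_{s\in S}(x-z_s)^m,$$
with the evident sections. If $I_s$ is the ideal of the section $z_s$, we set
$$\lambda_s=c_1(z_s^*L),\qquad\psi_s=c_1(I_s/I_s^2).$$
We use singular cohomology of stacks with rational coefficients \cite{Beh}. We need four properties of $\cB_S$.

\begin{enumerate}[label=(\alph*)]
\item \emph{The tautological map $\A^S\to\cB_S$ is smooth and surjective.} Let $u$ be any generator of the $\cO_T$-algebra $\cO_D$. The product $\prod(u-u(z_s))^m$ lies in $\prod I_s^m=0$, and its degree is the length of $D$. So $u$ identifies $D$ with a scheme of the standard form. A lift of $(D,z,L)$ to $\A^S$ is therefore a choice of $u$ and of a trivialization of $L$. These choices form an open subset of a vector bundle over $T$. In particular, $\cB_S$ is a smooth algebraic stack.

\item \emph{Diagonals.} For $\emptyset\ne S'\subset S$, the ideal $\prod_{s\in S'}I_s^m$ defines a forgetful map $\cB_S\to\cB_{S'}$. The locus where the sections indexed by $S'$ coincide is smooth of codimension $|S'|-1$. We denote its class by $\delta_{S'}$.

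\item \emph{Products.} If $S=S'\sqcup S''$, then disjoint union identifies $\cB_{S'}\times\cB_{S''}$ with the open substack of $\cB_S$ on which no section indexed by $S'$ meets a section indexed by $S''$.

\item \emph{Strata.} The stack $\cB_S$ is stratified by the partitions $\sigma$ of $S$, according to which sections coincide. Each stratum is smooth and has one point, so it is the classifying stack of its automorphism group. For each block of $\sigma$, this group has a factor that is an extension of $\mathbb G_m^2$ by a unipotent group. The two copies of $\mathbb G_m$ scale $x$ and $L$. Hence the cohomology of the stratum is the polynomial ring $\Q[\lambda_b,\psi_b:b\in\sigma]$. By (a), the Euler class of its normal bundle is $\prod_{b\in\sigma}(-\psi_b)^{|b|-1}$.
\end{enumerate}

\begin{lemma}\label{inject}
Let $U\subset\cB_S$ be an open union of strata. A class in $H^*(U)$ that restricts to zero on every stratum of $U$ is zero.
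\end{lemma}

\begin{proof}
We use induction on the number of strata. Let $i:Y\to U$ be a closed stratum. By induction the class vanishes on $U\smallsetminus Y$, so by the Gysin sequence it has the form $i_*\xi$. Then $0=i^*i_*\xi=e(N_Y)\,\xi$. By (d), $e(N_Y)$ is not a zero divisor, so $\xi=0$.
\end{proof}

\subsection{The cluster formula}

Let $\cV_S\to\cB_S$ be the vector bundle with fiber $H^0(D,L)^{r+1}$. Attach a local condition $W_s$ to each $s\in S$. Over the open stratum, where the sections are disjoint, the product $\prod_sW_s$ defines a closed substack of $\cV_S$. Let
$$Z_S\subset\cV_S$$
be its closure. It is irreducible of codimension $\sum_s\mathrm{codim}\,W_s$, and it has a class $[Z_S]\in H^*(\cV_S)=H^*(\cB_S)$. The forgetful maps $\cV_S\to\cV_{S'}$ send $Z_S$ into $Z_{S'}$.

\begin{proposition}[Cluster formula]\label{cluster}
To each finite collection $(W_s)_{s\in b}$ of local conditions one can attach a homogeneous polynomial $t_b\in\Q[\lambda,\psi]$, of degree $1+\sum_{s\in b}(\mathrm{codim}\,W_s-1)$, so that for every $S$,
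\begin{equation}\label{eq:cluster}
[Z_S]=\sum_{\sigma}\ \prod_{b\in\sigma}\delta_b\cdot t_b(\lambda_b,\psi_b).
\end{equation}
Here $\sigma$ runs over the partitions of $S$, and $\lambda_b,\psi_b$ stand for $\lambda_s,\psi_s$ with any $s\in b$.
\end{proposition}

\begin{proof}
The choice of $s\in b$ does not matter, by the projection formula. We use induction on $|S|$. When $|S|=1$, the claim follows from (d).

For $|S|>1$, let $\xi$ be $[Z_S]$ minus the terms of \eqref{eq:cluster} with $\sigma\ne\{S\}$. These terms are already defined. Let $S=S'\sqcup S''$ with both parts non-empty, and restrict to the open substack $\cB_{S'}\times\cB_{S''}$. There $Z_S=Z_{S'}\times Z_{S''}$, and $\delta_b=0$ unless $b$ is contained in $S'$ or $S''$. By the inductive hypothesis for $S'$ and $S''$, the class $\xi$ restricts to zero.

These open substacks cover all strata except the small diagonal. By Lemma \ref{inject}, $\xi$ vanishes on the complement of the small diagonal. By the Gysin sequence and (d), we have $\xi=\delta_S\,t_S(\lambda_S,\psi_S)$ for a polynomial $t_S$. It is unique, because its product with $(-\psi)^{|S|-1}$ is the restriction of $\xi$ to the small diagonal.
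\end{proof}

\begin{remark}\label{compute}
Pull $Z_S$ back to the chart $\A^S$. We obtain an explicit affine variety in $\A^S\times\C^{(r+1)m|S|}$, invariant under $\mathbb G_m^2$. Restricting \eqref{eq:cluster} to the small diagonal shows that the multidegree of this variety is
$$\sum_\sigma\prod_{b\in\sigma}(-\psi)^{|b|-1}\,t_b(\lambda,\psi).$$
This determines the $t_b$ recursively, for instance by Gr\"obner basis calculations. It also shows that the $t_b$ do not change if we conjugate the local conditions by a field automorphism of $\C$.
\end{remark}

\section{Geometric counts}

In this section we prove Theorem \ref{main} and Corollary \ref{cor}. Assume \eqref{dim2} and \eqref{range}. Fix a smooth curve $C$ of genus $g$ and distinct points $p_1,\ldots,p_n\in C$. Choose a countable algebraically closed field $F$ over which these and $\pi$ are defined, and take $(x_1,\ldots,x_n)\in X^n$ generic. We identify $x_i$ with $\pi(x_i)$.

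It is enough to count maps through these points. Indeed, the evaluation map $\Mor(C,X,\beta)\to X^n$ is of finite type and defined over $F$. So if its generic fiber is finite and reduced, then the fibers over a dense open set are finite, reduced and of the same length.

\subsection{Setup}

Let $\cP$ be a Poincar\'e bundle on $\Pic^d(C)\times C$ that is trivial along one point of $C$. Since $d\ge2g-1$, its pushforward $\mathcal E$ to $\Pic^d(C)$ is a vector bundle. Let
$$Q=\P(\mathcal E^{\oplus(r+1)}),\qquad h=c_1(\cO_Q(1)),\qquad\cL=\cP\otimes\cO_Q(1),$$
where we take the projective bundle of lines. A point of $Q$ is a line bundle $L$ of degree $d$ with a non-zero tuple $f\in H^0(L)^{r+1}$, up to scaling. By \eqref{dim2},
$$\dim Q=(r+1)d-r(g-1)=rn+a\cdot k.$$

Let $M$ be a set of $|k|$ \emph{moving} labels, of which $k_j$ carry the condition $W_j$. Let $[n]=\{1,\ldots,n\}$ be the set of \emph{fixed} labels, where $i$ carries the condition $W_{x_i}$. Write $S=M\sqcup[n]$.

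Let $I\subset[n]$ and $z\in C^M$. Consider the divisor
$$D_I=m\Big(\sum_{s\in M}z_s+\sum_{i\in I}p_i\Big).$$
Locally on $C^M$, a suitable rational function on $C$ embeds $D_I$ in $\A^1$. Restricting $L$ and $f$ to $D_I$ therefore defines maps
$$\Pic^d(C)\times C^M\to\cB_{M\sqcup I},\qquad\phi_I:Q\times C^M\to\cV_{M\sqcup I}.$$
The first map is smooth. Indeed, it factors locally through the affine subspace of $\A^{M\sqcup I}$ on which the coordinates indexed by $I$ have fixed distinct values, and the map to this subspace is smooth. The subspace is smooth over $\cB_{M\sqcup I}$ by the argument of \S\ref{stack}(a), applied to generators $u$ with these values at the disjoint sections indexed by $I$. We write $\phi=\phi_{[n]}$.

\subsection{Transversality}

\begin{proposition}\label{trans}
The maps $C\to X$ of class $\beta$ that send each $p_i$ to $x_i$ form a finite reduced scheme. Their number is
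\begin{equation}\label{integral}
\frac1{k!}\int_{Q\times C^M}\phi^*[Z_S].
\end{equation}
\end{proposition}

\begin{proof}
Let $(f,z)\in\phi^{-1}(Z_S)$. Divide the fixed labels into three sets:
$$I=\{i:p_i=z_s\text{ for some }s\in M\},\qquad J=\{i\notin I:f(p_i)=0\},\qquad R=[n]\smallsetminus(I\cup J).$$
We have $|I|\le|k|$ and $|J|\le d$. For $i\in R$, the vector $f(p_i)$ is non-zero and represents $x_i$.

\begin{enumerate}[label=\underline{Step \arabic*},leftmargin=0pt,itemindent=4em,itemsep=6pt]
\item \emph{The set $J$ is small.} By \eqref{dim2} and \eqref{range},
\begin{equation}\label{Rbig}
|R|\ \ge\ n-d-|k|\ =\ \frac{d-a\cdot k}{r}-|k|-g+1\ \ge\ g+1.
\end{equation}
After its base points are removed, $f$ gives a map to $\P^r$ of degree at most $d-|J|$ that sends $p_i$ to $x_i$ for $i\in R$. Lemma \ref{free} gives
$$(r+1)(d-|J|)\ge r(n-|I|-|J|+g-1).$$
By \eqref{dim2}, this says that $|J|\le a\cdot k+r|I|$. Since $\deg D_I\le2m|k|$, we conclude from \eqref{range} that
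\begin{equation}\label{positive}
d-|J|-\deg D_I\ge2g-1.
\end{equation}

\item \emph{The sets $I$ and $J$ are empty.} Let $Q_J\subset Q$ be the locus of tuples that vanish at $p_i$ for all $i\in J$. By \eqref{positive}, it is a projective subbundle of codimension $(r+1)|J|$. Also by \eqref{positive}, the sections of $L(-\sum_{i\in J}p_i)$ surject onto their restrictions to $D_I$, for all $L$ and $z$. Hence $\phi_I$ is smooth on $Q_J\times C^M$.

Let $N\subset Q_J\times C^M$ be the preimage of $Z_{M\sqcup I}$. It has pure dimension
$$(rn+a\cdot k)+|k|-(r+1)|J|-(a\cdot k+|k|+r|I|)=r|R|-|J|.$$
It is defined over the algebraic closure $F'$ of the field $F(x_i:i\in I)$, and it contains $(f,z)$. The point $(f,z)$ determines the $x_i$ with $i\in R$, so its field of definition has transcendence degree at least $r|R|$ over $F'$. Therefore $J=\emptyset$, and $(f,z)$ is a generic point of a component of $N$.

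Since $\phi_I$ is smooth, $\phi_I(f,z)$ avoids every proper closed substack of $Z_{M\sqcup I}$ defined over $F'$. In particular, the sections indexed by $M\sqcup I$ are disjoint. By the definition of $I$, this means that $I=\emptyset$.

\item \emph{The intersection is transverse.} By Step 2, the points $z_s$ and $p_i$ are all distinct. The jet of $f$ at $z_s$ is a smooth point of the corresponding $W_j$, and it defines a jet in $\pi(U_j)$. The scheme $N$ is smooth of dimension $rn$ at $(f,z)$.

Evaluation at the $p_i$ gives a dominant rational map from the component of $N$ through $(f,z)$ to $(\P^r)^n$. This map is \'etale at the generic point $(f,z)$. So $(f,z)$ is an isolated reduced point of $\phi^{-1}(Z_S)$, and $Z_S$ is smooth at its image. Consequently $\int\phi^*[Z_S]$ is the cardinality of $\phi^{-1}(Z_S)$.

\item \emph{The points are maps of class $\beta$.} Remove the base points of $f$ and lift it to a map $\tilde f:C\to X$, of class $(d',k')$. Then $d'\le d$ and $\tilde f(p_i)=x_i$ for all $i$. By Lemma \ref{jets}, $\tilde f$ meets $\E_j$ at each of the $k_j$ corresponding points $z_s$, so $k_j'\ge k_j$. Lemma \ref{free}, applied to $X$, gives
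$$(r+1)d'-a\cdot k'\ge r(n+g-1)=(r+1)d-a\cdot k.$$
Since all $a_j$ are positive, $(d',k')=(d,k)$. Thus $f$ has no base points, $\tilde f$ has class $\beta$, and $z$ is an ordering of the sets $\tilde f^{-1}(\E_j)$.

\item \emph{Every map occurs.} Conversely, let $\tilde f$ have class $\beta$ and send each $p_i$ to $x_i$. We have $n\ge d+g+1$ by the calculation in \eqref{Rbig}. By Lemma \ref{free}, $\Mor(C,X)$ is smooth of dimension $rn$ at $[\tilde f]$. So $[\tilde f]$ is a generic point of its component, and it is a reduced isolated point of its fiber over $X^n$.

If $k\ne0$, then $n\ge g+2$. By Lemma \ref{free}(2), the map from $\Mor(C,X)\times C$ to the space of first order jets is smooth along $\{\tilde f\}\times C$. The first order jets that are tangent to $\bigcup\E_j$ or based at its singular locus have codimension at least $2$. As $\tilde f$ is generic, it avoids them. So $\tilde f$ meets $\bigcup\E_j$ transversally at smooth points. Each of the $k!$ orderings of these points gives a point of $\phi^{-1}(Z_S)$.\qedhere
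\end{enumerate}
\end{proof}

\subsection{Evaluation of the integral}

Let $b$ be a non-empty set of moving labels, of which $k_j$ carry the condition $W_j$. In this paragraph $k$ is an arbitrary multi-index. The polynomial $t_b$ has degree $a\cdot k+1$. Write
$$t_b=u_k\lambda^{a\cdot k+1}+v_k\lambda^{a\cdot k}\psi+O(\psi^2).$$
If we add one fixed label $i$ to $b$, the degree becomes $r+a\cdot k$. Write
$$t_{b\cup\{i\}}=w_k\lambda^{r+a\cdot k}+O(\psi),\qquad w_0=1.$$
Any two generic points of $\P^r$ are conjugate over $F$. By Remark \ref{compute}, the number $w_k$ does not depend on the generic point $x_i$. So the following series in $y_1,\ldots,y_\ell$ depend only on $\pi$:
$$A=\exp\Big(\sum_{k\ne0}(a\cdot k+1)u_k\frac{y^k}{k!}\Big),\qquad B=\sum_kw_k\frac{y^k}{k!},\qquad\Gamma=\exp\Big(\sum_{k\ne0}2v_k\frac{y^k}{k!}\Big).$$
Let $\mathcal D=\sum_ja_jy_j\,\partial/\partial y_j$.

\begin{proposition}\label{ABC}
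The number \eqref{integral} equals
$$\Coeff\Big(A^d\,B^n\,\Gamma^{g-1}\,(r+1-\mathcal D\log A)^g;\ y^k\Big).$$
\end{proposition}

\begin{proof}
Pull \eqref{eq:cluster} back by $\phi$, and push it forward to $Q$. The class $\delta_b$ pulls back to the class of the locus in $C^M$ on which the points labeled by $b$ coincide. Different blocks involve different factors of $C^M$, so their contributions multiply. There are three kinds of blocks.

A block with two or more fixed labels contributes $0$, because the $p_i$ are distinct.

For a block with one fixed label, we have $\lambda=h$ and $\psi=0$. If its moving labels have type $k'$, it contributes $w_{k'}h^{r+a\cdot k'}$.

For a block of type $k'$ with no fixed label, we have $\lambda=c_1(\cL)$ and $\psi=c_1(K_C)$, and we integrate over $C$. Let $\theta$ be the theta class and $\mathsf p$ the point class of $C$. By \cite[Chapter VIII]{ACGH}, $c_1(\cL)=h+d\,\mathsf p+\gamma$, where $\gamma\in H^1(\Pic^d(C))\otimes H^1(C)$ satisfies $\gamma^2=-2\theta\,\mathsf p$. With $\alpha=a\cdot k'$, the block therefore contributes
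$$h^\alpha\Big((\alpha+1)u_{k'}\,d+2v_{k'}(g-1)-\alpha(\alpha+1)u_{k'}\frac\theta h\Big).$$

We now sum over partitions with the exponential formula. The number \eqref{integral} is the coefficient of $y^k$ in
$$B^nA^d\,\Gamma^{g-1}\int_Qh^{\dim Q}\exp\Big(-\frac\theta h\,\mathcal D\log A\Big),$$
where terms divisible by $\theta^{g+1}$ vanish. Since $c(\mathcal E)=e^{-\theta}$ \cite[Chapter VII]{ACGH}, for $0\le i\le g$ we have
$$\int_Qh^{\dim Q-i}\theta^i=\frac{g!}{(g-i)!}(r+1)^{g-i}.$$
By the binomial theorem, the integral in the previous display is $(r+1-\mathcal D\log A)^g$.
\end{proof}

We recall the change of variables formula for residues. Let $\Phi_1,\ldots,\Phi_\ell$ be power series in $y$ with constant term $1$. Put $q_j=y_j/\Phi_j$ and $\mathsf J=\det(\partial\log q_i/\partial\log y_j)$. Then for every power series $G$,
\begin{equation}\label{lagrange}
\Coeff\Big(G\cdot\mathsf J\cdot\prod_j\Phi_j^{k_j};\ y^k\Big)=\Coeff(G;\ q^k).
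\end{equation}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Take $\Phi_j=A^{a_j/(r+1)}$. The Jacobian matrix is the identity plus a matrix of rank at most one, and
$$(r+1)\,\mathsf J=r+1-\mathcal D\log A.$$
By \eqref{dim2}, $A^d=A^{r(n+g-1)/(r+1)}\prod_j\Phi_j^{k_j}$. Set
$$P=A^{r/(r+1)}B,\qquad\Delta=A^{r/(r+1)}\,\Gamma\,(r+1-\mathcal D\log A),$$
and regard these as series in $q$. The series in Proposition \ref{ABC} is then
$$(r+1)\,P^n\Delta^{g-1}\cdot\mathsf J\cdot\prod_j\Phi_j^{k_j}.$$
The formula of the theorem follows from \eqref{lagrange} and Proposition \ref{trans}.

For fixed $k$, the coefficient of $q^k$ in $P^n(\Delta/(r+1))^{g-1}$ is a polynomial in $n$ and $g$ of total degree at most $|k|$. This proves Corollary \ref{cor}(2).

Now take $g=0$. Since $r$ is prime to $r+1$, infinitely many $n$ satisfy \eqref{dim2} and \eqref{range} for a given $k$. The genus $0$ counts therefore determine the polynomial $\Coeff(P^n\Delta^{-1};q^k)$. Its values at $n=0$ and $n=1$, for all $k$, give $\Delta^{-1}$ and $P\Delta^{-1}$. This proves the uniqueness of $P$ and $\Delta$, and Corollary \ref{cor}(1).
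\end{proof}

\section{Explicit formulas}

\subsection{From genus $0$ to all genera}

\begin{lemma}\label{lift}
Let $A_0,B_0,\Gamma_0,F_1,\ldots,F_\ell$ be power series in $\eta_1,\ldots,\eta_\ell$ with constant term $1$, and put
$$G_{d,n,k}=A_0^d\,B_0^n\,\Gamma_0^{-1}\prod_jF_j^{k_j}.$$
Suppose that $\Tev^X_{0,n,\beta}=\Coeff(G_{d,n,k};\eta^k)$ for each $k\in\Z_{\ge0}^\ell$ and all large $n$. Let
$$q_j=\eta_jF_j^{-1}A_0^{-a_j/(r+1)},\qquad\mathsf J=\det(\partial\log q_i/\partial\log\eta_j).$$
Then, in the range \eqref{range},
$$\Tev^X_{g,n,\beta}=\Coeff\Big(G_{d,n,k}\cdot\big((r+1)\Gamma_0\,\mathsf J\big)^g;\ \eta^k\Big).$$
\end{lemma}

\begin{proof}
Put $P_0=A_0^{r/(r+1)}B_0$ and $\Delta_0=(r+1)A_0^{r/(r+1)}\Gamma_0\,\mathsf J$. By \eqref{dim2} and \eqref{lagrange}, the right side of the claimed formula is $(r+1)\Coeff(P_0^n\Delta_0^{g-1};q^k)$. The hypothesis and the uniqueness argument above give $P_0=P$ and $\Delta_0=\Delta$.
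\end{proof}

\subsection{Specialization to linearly general points}

\begin{proof}[Proof of Theorem \ref{toric}]
We may assume that $\ell=r+1$, since a curve with $k_j=0$ misses the $j$-th point. Here $a_j=r-1$. For fixed $k$ and large $n$, the genus $0$ formula of Cela and Lian \cite{CL} reads
$$\Tev^X_{0,n,\beta}=\sum_{i=0}^{\min_j k_j}(-1)^i\binom ni\prod_{j=1}^{r+1}\binom{n-d+|k|-k_j-1-i}{k_j-i}.$$
Let $\Pi=\prod_j(1+\eta_j)$. By the binomial theorem, Lemma \ref{lift} applies with
$$A_0=\Pi^{-1},\qquad B_0=\Pi-\prod_j\eta_j,\qquad\Gamma_0=\Pi,\qquad F_j=\frac\Pi{1+\eta_j}.$$
Then $q_j=\eta_j(1+\eta_j)\Pi^{-2/(r+1)}$. The Jacobian matrix is diagonal plus rank one, and we find
$$(r+1)\Gamma_0\,\mathsf J=\prod_j(1+2\eta_j)\cdot\Big(r+1-\sum_j\frac{2\eta_j}{1+2\eta_j}\Big)=\sum_i\prod_{j\ne i}(1+2\eta_j).\qedhere$$
\end{proof}

\subsection{Specialization to collinear points}

\begin{proof}[Proof of Theorem \ref{collinear}]
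Choose coordinates $X_0,\ldots,X_r$ in which the line is $X_2=\cdots=X_r=0$. Let the $j$-th point be cut out on the line by the linear form $l_j(X_0,X_1)$. The condition $W_j$ says that $f_2,\ldots,f_r$ and $l_j(f_0,f_1)$ vanish at $0$.

\begin{enumerate}[label=\underline{Step \arabic*},leftmargin=0pt,itemindent=4em,itemsep=6pt]
\item \emph{Moving the points $x_i$.} Only blocks with at most one fixed label contribute to \eqref{integral}. The projective transformations that fix the line pointwise act transitively on its complement. So the integral \eqref{integral} does not change if we replace every $x_i$ by the point at which only $X_2$ is non-zero. We make this replacement.

\item \emph{Equations for $Z_S$.} We work on the open substack of $\cB_S$ on which the fixed sections are disjoint. Let $O$ be the sum of the fixed sections. Let $D_j$ be the sum of the moving sections with condition $W_j$, and let $D'=\sum D_j$. Consider the equations
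$$f_2|_{D'}=0,\qquad f_i|_{D'+O}=0\ \ (i\ge3),\qquad (f_0,f_1)|_O=0,\qquad l_j(f_0,f_1)|_{D_j+O}=0.$$
Given the third set of equations, the $j$-th equation of the last set takes values in $L(-O)|_{D_j}$. In total there are $r(n+|k|)$ linear equations on the fibers of $\cV_S$. Over the open stratum they define $Z_S$.

We claim that they define $Z_S$ as a cycle everywhere. Only the last set of equations can fail to be independent. Consider a point at which the $D_j$ have multiplicities $e_1\ge e_2\ge\cdots$, after reordering. The equations for $l_1$ and $l_2$ are independent there, so the rank drops by at most $e_3+e_4+\cdots$. If this number is positive, it is less than $\sum e_j-1$. Hence, on every boundary stratum, the total drop in rank is less than the codimension of the stratum. So the solution scheme has no component over the boundary. This proves the claim, and shows that $[Z_S]$ is the product of the Euler classes of the bundles in which the equations take values.

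\item \emph{The count in genus $0$.} Let $C=\P^1$. The Euler classes are pulled back under the map $C^M\to\prod_j\P^{k_j}$, which has degree $k!$. Let $\eta_j$ be the hyperplane class of $\P^{k_j}$.

For any $e\in\Z$, the exact sequence
$$0\to\cO(e)(-D_j)\to\cO(e)\to\cO(e)|_{D_j}\to0$$
shows that the bundle with fiber $H^0(\cO(e)|_{D_j})$ has total Chern class $(1-\eta_j)^{k_j-e-1}$. The same calculation for $D'$ gives $(1-s_1)^{|k|-e-1}$. We apply this with $e=d$ for $f_2$, and with $e=d-n$ for the remaining equations. Integrating over the projective space $Q$ amounts to setting $h=1$. We obtain
$$\Tev^X_{0,n,\beta}=\Coeff\Big((1-s_1)^{(r-1)(|k|-d-1)+(r-2)n}\prod_j(1-\eta_j)^{k_j+n-d-1};\ \eta^k\Big).$$

\item \emph{Higher genus.} Let $\Pi=\prod_j(1-\eta_j)$. Lemma \ref{lift} applies with
$$A_0^{-1}=\Gamma_0=(1-s_1)^{r-1}\Pi,\qquad B_0=(1-s_1)^{r-2}\Pi,\qquad F_j=(1-s_1)^{r-1}(1-\eta_j).$$
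Then
$$q_j=\frac{\eta_j}{1-\eta_j}\Big(\frac\Pi{(1-s_1)^2}\Big)^{\frac{r-1}{r+1}},\qquad\mathsf J=\frac1\Pi\Big(1+\frac{r-1}{r+1}\Big(\frac{2(s_1-s_2)}{1-s_1}-s_1\Big)\Big).$$
Therefore
$$(r+1)\Gamma_0\,\mathsf J=(1-s_1)^{r-2}\big(r+1-2s_1+(r-1)(s_1^2-2s_2)\big),$$
which gives the stated formula.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
For $\ell=1$, Theorems \ref{toric} and \ref{collinear} both reduce to
$$\Coeff\big((1+\eta)^{n-d-1}(r+1+2r\eta)^g;\ \eta^k\big),$$
the formula found in \cite{CL}. For Theorem \ref{collinear}, substitute $\eta_1=\eta/(1+\eta)$ and use \eqref{dim2}.
\end{remark}

\section{Virtual counts}

In this section we prove Theorem \ref{enum}. We assume that $X$ has no odd cohomology. We show that, for large $n$, only $r+1$ eigenvalues of the point class contribute to the virtual counts. For a blow-up along a smooth center, the splitting of quantum cohomology that we use is closely related to Iritani's decomposition theorem \cite{Iri}. We give a direct argument that applies to every $\pi$.

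\subsection{The coefficient field}

Choose positive real numbers $e_j$ such that $\H-\sum e_j\E_j$ is ample. Let $\mu=\max(2,e_1,\ldots,e_\ell)$, and choose $\epsilon$ with $0<\epsilon\mu<1/(r+1)$. Define
$$v(k)=\frac{a\cdot k}{r+1}-\epsilon\,e\cdot k.$$
The coefficients of this linear form are positive. After perturbing the $e_j$, we may assume that they are linearly independent over $\Q$.

Let $\Lambda$ be the set of series $\sum_{k\in\Z^\ell}c_kq^k$, with $c_k\in\C$, that have finitely many non-zero terms with $v(k)$ below any given bound. It is a complete valued field with residue field $\C$, and it contains $\C[[q_1,\ldots,q_\ell]]$. Let $\mathfrak m$ be the maximal ideal of its valuation ring.

The divisor $\H-\epsilon\sum e_j\E_j$ is ample, and its degree on $\beta$ is $v(k)-K_X\cdot\beta/(r+1)$. So only finitely many effective classes have a given anticanonical degree and bounded $v(k)$. The substitution $q^\beta\mapsto q^k$ therefore makes $H^*(X)\otimes\Lambda$ a commutative Frobenius algebra over $\Lambda$ under the quantum product. By Theorem \ref{BP},
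\begin{equation}\label{vgen}
\int_X\pt^{\star n}\star\mathsf e^{\star g}=\sum_k\vTev^X_{g,n,\beta}\,q^k,
\end{equation}
where $d$ is determined by \eqref{dim2}. For $g=1$, the left side is the trace of multiplication by $\pt^{\star n}$.

\subsection{The eigenvalues of the point class}

\begin{lemma}\label{trace}
For large $n$, the trace of $\pt^{\star n}$ is congruent modulo $\mathfrak m$ to $r+1$ if $r+1$ divides $n$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Suppose that $\vTev^X_{1,n,\beta}\ne0$. Then the fiber of $\tau$ over a generic point is non-empty. The domain of a stable map in this fiber is the curve $C$ with trees of rational curves attached, and each tree contains at most one marked point.

Let $(d-t,k')$ be the class of the restriction to $C$, so that the trees have total $\H$-degree $t$. Let $s$ be the number of indices $i$ for which this restriction does not send $p_i$ to $x_i$. Each of these indices requires a tree of positive $\H$-degree, so $t\ge s$. By ampleness, every effective class satisfies $e\cdot k\le d$. There are two cases.

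\begin{enumerate}[label=\underline{Case \arabic*},leftmargin=0pt,itemindent=4em,itemsep=6pt]
\item Suppose that $s\ge n-1$. Then $d\ge n-1$, and for large $n$ we have
$$a\cdot k=(r+1)d-rn\ge d-r\ge d/2>0.$$
So $e\cdot k\le2\,a\cdot k$, and $v(k)>0$.

\item Suppose that $s\le n-2$. Then all $k_j'$ are non-negative, and Lemma \ref{free} gives $(r+1)(d-t)-a\cdot k'\ge r(n-s)$. Hence
$$a\cdot k\ge a\cdot k'+t,\qquad e\cdot k\le e\cdot k'+t\le\mu\,a\cdot k.$$
So $v(k)>0$ unless $a\cdot k=0$. If $a\cdot k=0$, then $k'=0$ and $t=0$. The image of $C$ then misses the exceptional locus, so all trees are contracted. By stability there are no trees, and $k=0$.
\end{enumerate}

Thus only $k=0$ contributes modulo $\mathfrak m$. This term occurs exactly when $r+1$ divides $n$. The fiber then consists of unobstructed maps with smooth domain, and by Theorem \ref{main} there are $r+1$ of them.
\end{proof}

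\begin{proposition}\label{virtual}
There are $P_v\in1+\mathfrak m$ and $\Delta_v\in\Lambda^\times$ such that, for fixed $g$ and $k\in\Z^\ell$ and all large $n$,
$$\vTev^X_{g,n,\beta}=(r+1)\cdot\Coeff(P_v^n\Delta_v^{g-1};\ q^k).$$
\end{proposition}

\begin{proof}
Consider the eigenvalues of $\pt$ in an algebraic closure of $\Lambda$. Suppose that some eigenvalue has negative valuation. Divide by one of least valuation and reduce to the residue field. By Lemma \ref{trace}, we obtain a non-empty collection of non-zero complex numbers all of whose large power sums vanish. This is impossible, by the Vandermonde determinant. So the eigenvalues are integral.

Lemma \ref{trace} now shows that their non-zero residues are exactly the $(r+1)$-st roots of unity, each occurring once. By Hensel's lemma, the algebra splits as $\Lambda^{r+1}\times R'$, and all eigenvalues of $\pt$ on $R'$ have positive valuation. For fixed $g$, the valuation of the contribution of $R'$ to \eqref{vgen} tends to infinity with $n$. So $R'$ does not affect the coefficient of $q^k$ once $n$ is large.

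On a factor $\Lambda$ with idempotent $\iota$, the class $\mathsf e$ acts as the inverse of $\int_X\iota$. The factor therefore contributes $P_\iota^n\Delta_\iota^{g-1}$ to \eqref{vgen}, where $P_\iota$ and $\Delta_\iota$ are the eigenvalues of $\pt$ and $\mathsf e$. Let $(P_v,\Delta_v)$ be the pair with $P_v\equiv1$.

Let $\zeta^{r+1}=1$. By the grading of quantum cohomology, the map
$$\gamma\,q^k\mapsto\zeta^{\,i-a\cdot k}\,\gamma\,q^k\qquad(\gamma\in H^{2i}(X))$$
is a ring automorphism. It multiplies both $\pt$ and $\mathsf e$ by $\zeta^r$. Hence the $r+1$ pairs of eigenvalues are
$$\big(\zeta^{-r}P_v(\zeta^{-a_1}q_1,\ldots,\zeta^{-a_\ell}q_\ell),\ \ \zeta^{-r}\Delta_v(\zeta^{-a_1}q_1,\ldots,\zeta^{-a_\ell}q_\ell)\big).$$
By \eqref{dim2}, $\zeta^{r(n+g-1)+a\cdot k}=1$. So all $r+1$ factors make the same contribution to the coefficient of $q^k$.
\end{proof}

\subsection{Proof of Theorem \ref{enum}}

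Since $P_v\in1+\mathfrak m$, the coefficient of $q^k$ in $P_v^n\Delta_v^{-1}$ is a polynomial in $n$, for each $k\in\Z^\ell$. The same is true for $P^n\Delta^{-1}$. When $k$ has a negative entry, this coefficient of $P^n\Delta^{-1}$ is zero, as is the geometric count.

Suppose that $X$ is eventually enumerative in genus $0$. By Theorem \ref{main} and Proposition \ref{virtual}, the two polynomials agree at infinitely many values of $n$, and so they are equal. Evaluating at $n=0$ and $n=1$, for all $k$, gives $\Delta_v=\Delta$ and $P_v=P$. Theorem \ref{main} and Proposition \ref{virtual} now give $\vTev^X_{g,n,\beta}=\Tev^X_{g,n,\beta}$ for all $g$ and $k$ and all large $n$.\qed

\end{document}
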